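\documentclass{article}
\usepackage{amssymb,amsmath}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rk}{rk}
\newcommand{\FF}{\mathbb F}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\bc}{\mathbf c}
\newcommand{\bd}{\mathbf d}
\newcommand{\bbf}{\mathbf f}
\newcommand{\bg}{\mathbf g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bq}{\mathbf q}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bmu}{\boldsymbol\mu}
\newcommand{\bnu}{\boldsymbol\nu}
\newcommand{\col}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{rem}[theorem]{Remark}
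\newenvironment{remark}{\begin{rem}\em}{\end{rem}}
\newenvironment{proof}{\par\noindent{\bf Proof}. }{\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}

\title{Row or column completion of polynomial matrices with a degree bound for each added row}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We characterize the eigenstructures that can be reached by adding rows to a polynomial matrix $P(s)$ when every new row has a degree bound of its own. The conditions are necessary over any field and for any bounds. They are sufficient when the bounds are at least $\deg P-1$ and the invariant factors split over the field. They contain auxiliary parameters, which we determine explicitly in several cases, including that of equal bounds. In general the problem is NP-complete. The range of bounds is optimal: adding one row of degree at most $\deg P-2$ is as hard as solving an arbitrary system of polynomial equations.
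\end{abstract}

{\bf AMS:} 15A18, 15A54, 15A83, 05B35, 68Q17

\section{Introduction}

The eigenstructure of a polynomial matrix consists of its invariant factors, its structure at infinity, and its column and row minimal indices. If the matrix describes a system of linear differential equations, a new row is a new equation, and the degree of the row is the order of the equation. It is therefore natural to ask which eigenstructures can be produced by new equations of given orders.

Completion problems of this kind go back to the interlacing theorem of Marques de S\'a and Thompson \cite{Sa79,Th79}. The row completion problem for pencils was solved by Dodig \cite{Do13} (see also \cite{DoSt19}). Amparan, Baraga\~na, Marcaida and Roca \cite[Theorem 4.2]{ABMR1} extended that solution to a polynomial matrix $P(s)$ completed by rows of degree at most $\deg P$. The same authors finished the study of partially prescribed eigenstructures in \cite{ABMR2}, and in \cite{ABMR3} they treated completions of larger degree and rational matrices. In these results all the new rows share one degree bound, which is at least $\deg P$.

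Individual row degrees do appear when no row is prescribed, for instance in Rosenbrock's theorem \cite{Rose70} on the invariant factors of nonsingular row reduced matrices. The next problem contains both settings.

\begin{problem}\label{problem}
Given $P(s)\in\FF[s]^{m\times n}$ and integers $\delta_1\le\dots\le\delta_z$, characterize the eigenstructures of the matrices $\col{P(s)}{W(s)}$, where $W(s)\in\FF[s]^{z\times n}$ and the $k$-th row of $W(s)$ has degree at most $\delta_k$.
\end{problem}

Our main result, Theorem \ref{main}, solves Problem \ref{problem} for all bounds with $\delta_1\ge\deg P-1$, provided that the invariant factors split over $\FF$. The proviso is automatic over an algebraically closed field. It is not needed for equal bounds, so the completion problems of \cite[Theorem 4.2]{ABMR1} and \cite[Theorem 3.8]{ABMR3} are covered over every field. For unequal bounds it cannot be omitted.

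The theorem also allows us to prescribe the rank profile, that is, the set of new rows that increase the rank. Its conditions involve two auxiliary integer sequences. We compute them by an explicit recursion when $P$ has full row rank, when the completed matrix has full column rank, and when the rows that increase the rank come first (Theorem \ref{explicit}).

One would like to have conditions as easy to test as those of \cite{ABMR1}, and valid for all bounds. We prove two obstructions. If the rank profile is left free, the problem is NP-complete over every field (Theorem \ref{np}). If a bound is smaller than $\deg P-1$, the answer is no longer determined by the eigenstructure of $P$, and it can encode any system of polynomial equations (Theorem \ref{universal}). Transposition gives the corresponding results for columns.

Section \ref{secprel} fixes the notation and collects what we need about the addition of one row and about chains of integer sequences. Section \ref{secmain} contains the characterization (Subsection \ref{subgeneral}) and its explicit form (Subsection \ref{subexplicit}). The two obstructions are proved in Section \ref{seclimits}, and Section \ref{secconcl} lists what remains open.

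\section{Preliminaries}\label{secprel}

\subsection{Notation and previous results}

Throughout, $\FF$ is a field, $\deg 0=-\infty$, and the variable $s$ is usually omitted. Matrices without rows are allowed. We put $[k]=\{1,\dots,k\}$ and write $\#S$ for the cardinality of $S$. The sum of the entries of a sequence $\ba$ is $|\ba|$, and $\ell(S)=\sum_{k\in S}\ell_k$ for a vector $\ell$. The union $\ba\cup\bb$ lists the entries of both sequences in nonincreasing order. A partition is a nonincreasing sequence of nonnegative integers.

Let $P\in\FF[s]^{m\times n}$ have rank $r$ and invariant factors $\alpha_1\mid\dots\mid\alpha_r$. There are biproper rational matrices $B_1,B_2$ such that
$$B_1PB_2=\diag(s^{p_1},\dots,s^{p_r},0),\qquad p_1\ge\dots\ge p_r .$$
We call $p_1,\dots,p_r$ the {\em exponents at infinity}. They are the negatives of the invariant orders used in \cite{ABMR3}. We have $p_1=\deg P$, and the partial multiplicities of $\infty$ are the numbers $p_1-p_i$. We take $\alpha_i=1$ for $i<1$, and $\alpha_i=0$, $p_i=-\infty$ for $i>r$.

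Let the partitions $\bc=(c_1,\dots,c_{n-r})$ and $\bu=(u_1,\dots,u_{m-r})$ be the column and row minimal indices. The Index Sum Theorem \cite{DeDoMa14} states that
\begin{equation}\label{ist}
|\bp|-\sum_{i=1}^r\deg\alpha_i=|\bc|+|\bu| .
\end{equation}
By an {\em eigenstructure of size $m\times n$ and rank $r$} we mean any quadruple $(\alpha,\bp,\bc,\bu)$ of this form that satisfies (\ref{ist}). Each of them belongs to some polynomial matrix (\cite[Theorem 3.1]{ABMR1}; \cite{DeDoVa15} for infinite fields).

We will use the following result on sums of polymatroids.

\begin{theorem}[{\rm Edmonds \cite{Ed70}; see \cite[Chapters 44 and 46]{Sc03}}]\label{edmonds}
Let $\rk_1,\dots,\rk_t$ be the rank functions of $t$ matroids on $[z]$. Let $\ell\in\ZZ^z$ satisfy $\ell(S)\le\sum_i\rk_i(S)$ for all $S\subseteq[z]$, with equality for $S=[z]$. Then $\ell$ is the sum of the incidence vectors of $t$ bases, one of each matroid.
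\end{theorem}

\subsection{Completion by one row}

Let $\bg$ and $\bbf$ be nonincreasing integer sequences of lengths $N$ and $N-1$. We write $\bg\to\bbf$ if, for some $h\in[N]$,
$$f_i\ge g_i\quad(i<h),\qquad f_i=g_{i+1}\quad(i\ge h).$$
Such a {\em step} deletes the entry $g_h$ and may raise the entries to its left. Its {\em weight} is $|\bg|-|\bbf|$. The weight is at most $g_h$, with equality only if nothing is raised.

\begin{lemma}\label{onerow}
Let $P\in\FF[s]^{m\times n}$ have rank $r$ and eigenstructure $(\alpha,\bp,\bc,\bu)$. Let $(\beta,\bq,\bd,\bv)$ be an eigenstructure of size $(m+1)\times n$ and rank $r+x$, $x\in\{0,1\}$. It is the eigenstructure of $\col Pw$ for some polynomial row $w$ if and only if
\begin{equation}\label{inter1}
\beta_i\mid\alpha_i\mid\beta_{i+1},\qquad q_i\ge p_i\ge q_{i+1},\qquad 1\le i\le r,
\end{equation}
and either $x=1$, $\bv=\bu$ and $\bc\to\bd$, or $x=0$, $\bd=\bc$ and $\bv\to\bu$.
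\end{lemma}

\begin{proof}
For $r\ge1$ this is the one-row case of \cite[Theorem 3.8]{ABMR3}. After simplification by (\ref{ist}) and (\ref{inter1}), that theorem requires (\ref{inter1}) and the following:
\begin{itemize}
\item $\bv=\bu$ and $\bc\prec'(\bd,(|\bc|-|\bd|))$, if $x=1$;
\item $\bd=\bc$ and $\bv\prec'(\bu,(|\bv|-|\bu|))$, if $x=0$;
\item $\bv$ has at least as many positive entries as $\bu$.
\end{itemize}
The generalized majorization $\bg\prec'(\bbf,(|\bg|-|\bbf|))$ means that $f_i\ge g_{i+1}$ for all $i$ and that $\sum_{i\ge h}f_i\le\sum_{i>h}g_i$ for $h=\min\{i:f_i<g_i\}$, where $f_N=-\infty$. This is equivalent to $\bg\to\bbf$.

The third requirement is redundant. For $x=0$, the step $\bv\to\bu$ has nonnegative weight by (\ref{ist}) and (\ref{inter1}). So it either deletes a positive entry, or deletes a zero and raises nothing.

For $r=0$ the necessity is clear. For the sufficiency take $w=0$ if $x=0$, and $w=\beta_1\,(1,s^{d_1},s^{d_1+d_2},\dots,s^{|\bd|})$ if $x=1$.
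\end{proof}

For $\kappa\in\ZZ$, let $N_\kappa(P)$ be the number of exponents at infinity of $P$ that are at least $\kappa$. These numbers detect the degree of a new row.

\begin{lemma}\label{lowrow}
Let $Q=\col Pw$, where $w$ is a polynomial row.
\begin{enumerate}
\item If $\deg w<\kappa$, then $N_\kappa(Q)=N_\kappa(P)$.
\item If $\deg Q\le\kappa$ and $N_\kappa(Q)=N_\kappa(P)$, then $\deg(w-\xi P)<\kappa$ for some constant row $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R$ be the local ring of proper rational functions. By the diagonal form at infinity, $N_\kappa(P)$ is the least number of generators of the $R$-module $(R^{1\times m}s^{1-\kappa}P+R^{1\times n})/R^{1\times n}$. A row of degree less than $\kappa$ does not change this module, which proves item 1. For a matrix of degree at most $\kappa$, the number $N_\kappa$ is the rank of the coefficient of $s^\kappa$, which proves item 2.
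\end{proof}

\subsection{Chains of integer sequences}

The next definition refines the generalized majorization of Dodig and Sto\v si\'c \cite{DoSt10} by adding upper bounds on the individual entries.

\begin{definition}
Let $\bc$ and $\bd$ be partitions of lengths $N$ and $N-x$. A sequence $\ba\in\ZZ^x$, not necessarily monotone, {\em links $\bc$ to $\bd$} if $d_i\ge c_{i+x}$ for all $i$, $|\ba|=|\bc|-|\bd|$, and for every $j\in[x]$ there is $k\in\{0,\dots,N-x\}$ such that
\begin{equation}\tag{$C_j$}
d_i\ge c_{i+j-1}\ \ (1\le i\le k),\qquad a_j\le c_{j+k},\qquad
\sum_{i=1}^ja_i\ge\sum_{i=1}^{j+k}c_i-\sum_{i=1}^kd_i .
\end{equation}
\end{definition}

For $x=0$ this means that $\bc=\bd$. If $\bd$ is empty, the only linking sequence is $\ba=\bc$.

Chains of steps correspond to short exact sequences of vector bundles on the projective line, or of preprojective Kronecker modules. Numerical criteria for these are known \cite{LiLy25,SzSz12}. We give a direct proof of the form that we need.

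\begin{lemma}\label{chains}\
\begin{enumerate}
\item If $\ba$ links $\bc$ to $\bd$, there are partitions $\bc=\bc^0\to\bc^1\to\dots\to\bc^x=\bd$ with weights $a_1,\dots,a_x$.
\item If such a chain has weights $a_1\ge\dots\ge a_x$, then $\ba$ links $\bc$ to $\bd$.
\item If $\bg\to\bg'\to\bg''$ has weights $a<a'$, there is a chain $\bg\to\bbf\to\bg''$ with weights $a+t$, $a'-t$, where $0<t\le a'-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use two observations. First, if one nonincreasing sequence is entrywise at most another, there is a nonincreasing sequence between them with any intermediate sum: raise the entries from left to right. Second, suppose that an initial segment of a sequence is {\em marked} and followed along a chain. A step that deletes a marked entry lowers the sum of the marked entries by exactly its weight. The other steps do not lower that sum.

1. We construct $\bc^j$ inductively so that $c_{i+j}\le c^j_i\le\max\{c_{i+j},d_i\}$, where $d_i=-\infty$ for $i>N-x$. Given $\bc^{j-1}$, take $k$ from $(C_j)$. Then $c_i^{j-1}\le d_i$ for $i\le k$. Put $c^j_i=c^{j-1}_{i+1}$ for $i>k$. For the weight to be $a_j$, the first $k$ entries of $\bc^j$ must add up to
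$$T=\sum_{i\le k+1}c_i^{j-1}-a_j=|\bc|-\sum_{i\le j}a_i-\sum_{i>k+1}c^{j-1}_i .$$
Since $a_j\le c_{j+k}\le c^{j-1}_{k+1}$, the first expression gives $T\ge\sum_{i\le k}c^{j-1}_i$. The second expression and $(C_j)$ give $T\le\sum_{i\le k}d_i$. So these entries can be chosen with $c_i^{j-1}\le c^j_i\le d_i$, and the induction continues. Finally, $\bc^x$ is entrywise at most $\bd$ and has the same sum, so $\bc^x=\bd$.

2. Only $(C_j)$ needs a proof. Let $H=\#\{i:c_i\ge a_j\}$. Each of the first $j$ steps deletes an entry that is at least $a_j$. By induction, these steps delete only entries that come from the first $H$ entries of $\bc$, and they leave the entries after the $H$-th unchanged. In particular $H\ge j$. Hence there is a largest $k\le N-x$ that satisfies the first two conditions of $(C_j)$.

Mark the first $j+k$ entries of $\bc$, and let $k'$ of them survive to the end of the chain. By maximality, $k=N-x$, or $H=j+k$, or $d_{k+1}<c_{j+k}$. In each case $k'\le k$; in the last case this holds because the survivors are at least $c_{j+k}$. Exactly $j+k-k'$ steps delete a marked entry, so
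$$\sum_{i\le j+k}c_i-\sum_{i\le k'}d_i\le\sum_{i\le j}a_i+(k-k')a_j .$$
As $a_j\le c_{j+k}\le d_i$ for $i\le k$, the last condition of $(C_j)$ follows.

3. Let $h<h'$ be the positions in $\bg$ of the two deleted entries. Every nonincreasing $\bbf$ with $g_i\le f_i\le g''_i$ for $i<h$ and $f_i=g_{i+1}$ for $i\ge h$ satisfies $\bg\to\bbf\to\bg''$. The first weight can thus take any value between $a_0=\sum_{i\le h}g_i-\sum_{i<h}g''_i$ and $g_h$. Marking the first $h$ entries shows that $a_0\le a'$. Moreover $a<g_h$. Indeed $a\le g_h$, and if equality held the first step would raise nothing, whence $a'\le g_h=a$. Take $\min\{g_h,a'\}$ as the first weight.
\end{proof}

\section{Row (column) completion with a degree bound for each row}\label{secmain}

In this section $P\in\FF[s]^{m\times n}$ has rank $r$ and eigenstructure $(\alpha,\bp,\bc,\bu)$, and $\delta_1\le\dots\le\delta_z$ are integers. The target is an eigenstructure $(\beta,\bq,\bd,\bv)$ of size $(m+z)\times n$ and rank $r+x$, with $0\le x\le\min\{z,n-r\}$.

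A {\em completion} is a matrix $W\in\FF[s]^{z\times n}$ such that $\col PW$ has the target eigenstructure and the $k$-th row of $W$ has degree at most $\delta_k$ for every $k$. Let $Q_k$ consist of $P$ and the first $k$ rows of $W$. The {\em rank profile} of $W$ is $\{k:\rank Q_k>\rank Q_{k-1}\}$.

\subsection{Prescription of the eigenstructure and the rank profile}\label{subgeneral}

Let $A\subseteq[z]$ with $\#A=x$, and let $B=[z]\setminus A$. A set $S\subseteq[z]$ is {\em closed} if, whenever it contains some $k\in B$, it contains all the elements of $A$ smaller than $k$. Unions and intersections of closed sets are closed. For $S\subseteq[z]$ put $\delta_S=(\delta_k)_{k\in S}$, and for $0\le i\le\min\{x,\#S\}$ define
\begin{equation}\label{phi}
\Phi(S,i)=\sum_{l=1}^{r+i}\Big(\min\{q_l,(\bp\cup\delta_S)_l\}-\deg\lcm(\alpha_{l-\#S},\beta_l)\Big).
\end{equation}
The interlacing conditions for our problem are
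\begin{gather}
\beta_i\mid\alpha_i\mid\beta_{i+z}\quad(1\le i\le r),\label{I1}\\
p_i\le q_i\quad(1\le i\le r),\qquad q_i\le(\bp\cup\delta_{[z]})_i\quad(1\le i\le r+x).\label{I2}
\end{gather}

Assuming these conditions, we first express $\Phi$ through matroid ranks. Let $\Pi$ be a finite set of monic irreducible polynomials containing the irreducible factors of all the $\alpha_i$ and $\beta_i$. Let $M$ be an integer that exceeds by at least $2$ their degrees and the absolute values of all the $p_i$, $q_i$ and $\delta_k$. Put
$$\Omega=(\Pi\times[M])\cup\{\kappa\in\ZZ:-M<\kappa\le M\},\qquad L=M\Big(1+\sum_{\pi\in\Pi}\deg\pi\Big).$$
Give $\omega=(\pi,\lambda)$ the weight $w_\omega=\deg\pi$, and $\omega=\kappa$ the weight $w_\omega=1$.

Consider a pair formed by monic polynomials $\gamma_1\mid\dots\mid\gamma_t$ dividing $\prod_{\pi\in\Pi}\pi^M$ and integers $M\ge f_1\ge\dots\ge f_t\ge-M$. Its {\em counters} are
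$$N_{(\pi,\lambda)}=\#\{i:\pi^\lambda\nmid\gamma_i\},\qquad N_\kappa=\#\{i:f_i\ge\kappa\}.$$
This gives a bijection between such pairs and the arrays with values in $\{0,\dots,t\}$ that are nondecreasing in $\lambda$ for each $\pi$ and nonincreasing in $\kappa$. Moreover,
\begin{equation}\label{count}
\sum_{\omega\in\Omega}w_\omega N_\omega=|\bbf|-\sum_i\deg\gamma_i+Lt .
\end{equation}
Condition (\ref{inter1}) says exactly that each counter increases by $0$ or $1$.

Let $n_\omega$ and $n'_\omega$ be the counters of $(\alpha,\bp)$ and $(\beta,\bq)$. Put $E_{(\pi,\lambda)}=[z]$ and $E_\kappa=\{k:\delta_k\ge\kappa\}$. Conditions (\ref{I1}) and (\ref{I2}) say that $n_\omega\le n'_\omega\le n_\omega+\#E_\omega$. Let $\mathcal M_\omega$ be the family of sets $Z\subseteq E_\omega$ such that
$$\#Z\le n'_\omega-n_\omega,\qquad n_\omega+\#(Z\cap[k])\le r+\#(A\cap[k])\quad(0\le k\le z).$$

\begin{lemma}\label{matroid}
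Assume (\ref{I1}) and (\ref{I2}), and let
$$\rho(S)=\min_{0\le k\le z}\big(\#(A\cap[k])+\#(S\setminus[k])\big).$$
Then $\rho(S)\ge\#(S\cap A)$, with equality if and only if $S$ is closed. Each $\mathcal M_\omega$ is the family of independent sets of a matroid on $[z]$ of rank $n'_\omega-n_\omega$, and the rank functions satisfy
\begin{equation}\label{ranks}
\sum_\omega w_\omega\rk_\omega(S)=\Phi(S,\rho(S))+L\rho(S)-|\bc|-|\bu| .
\end{equation}
\end{lemma}

\begin{proof}
The $k$-th term in the definition of $\rho(S)$ exceeds $\#(S\cap A)$ by $\#((A\setminus S)\cap[k])+\#((S\cap B)\setminus[k])$. This proves the first assertion.

Upper bounds on the intersections with a chain of sets define a (laminar) matroid. Its rank $\rk_\omega(S)$ is the least of the numbers $n'_\omega-n_\omega$, $\#(S\cap E_\omega)$ and
$$r-n_\omega+\#(A\cap[k])+\#((S\cap E_\omega)\setminus[k]),\qquad 0\le k\le z .$$
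The set $E_\omega$ is a final segment of $[z]$. Hence, for each $k$, either $(S\cap E_\omega)\setminus[k]=S\setminus[k]$, or the displayed number is already at least $\#(S\cap E_\omega)$. Therefore
$$n_\omega+\rk_\omega(S)=\min\{n'_\omega,\ n_\omega+\#(S\cap E_\omega),\ r+\rho(S)\}.$$
For $S=[z]$ this is $n'_\omega$. In general it is the counter $N_\omega$ of the pair
$$\gamma_l=\lcm(\alpha_{l-\#S},\beta_l),\qquad f_l=\min\{q_l,(\bp\cup\delta_S)_l\},\qquad 1\le l\le r+\rho(S).$$
Now (\ref{ranks}) follows from (\ref{count}) and (\ref{ist}).
\end{proof}

Given $\ba\in\ZZ^x$ and $\bb\in\ZZ^{z-x}$, define $\ell\in\ZZ^z$ by
$$\ell_k=\begin{cases}-a_j&\text{if $k$ is the $j$-th smallest element of $A$},\\ \phantom{-}b_j&\text{if $k$ is the $j$-th largest element of $B$}.\end{cases}$$
We call $k$ the {\em position} of $a_j$ or $b_j$.

\begin{theorem}\label{main}
Assume that $\delta_1\ge\deg P-1$ and that all the $\alpha_i$ and $\beta_i$ split into linear factors over $\FF$. There exists a completion with rank profile $A$ if and only if (\ref{I1}) and (\ref{I2}) hold and there are sequences $\ba$, $\bb$ such that
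\begin{gather}
\ba\text{ links }\bc\text{ to }\bd,\qquad \bb\text{ links }\bv\text{ to }\bu,\label{link}\\
|\bc|+|\bu|+\ell(S)\le\Phi(S,\#(S\cap A))\quad\text{for every closed set }S.\label{ineq}
\end{gather}
The conditions are necessary even without the two assumptions.
\end{theorem}

\begin{proof}
{\em Necessity.} Let $W$ be a completion with rank profile $A$. Take $\Pi$ and $M$ large enough for all the matrices $Q_0,\dots,Q_z$. By Lemma \ref{onerow}, each counter increases by $0$ or $1$ from $Q_{k-1}$ to $Q_k$. Let $Z_\omega$ be the set of those $k$ at which $N_\omega$ increases. By Lemma \ref{lowrow}, $Z_\omega\subseteq E_\omega$. This gives (\ref{I1}) and (\ref{I2}). A counter never exceeds the rank, so $Z_\omega\in\mathcal M_\omega$.

Lemma \ref{onerow} also gives a chain from $\bc$ to $\bd$ and, reading the rows backwards, a chain from $\bv$ to $\bu$. Let $\ba$ and $\bb$ be their weights. By (\ref{ist}) and (\ref{count}), the total weight of the counters that increase at $k$ is
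\begin{equation}\label{hat}
\hat\ell_k=\ell_k+L\quad(k\in A),\qquad \hat\ell_k=\ell_k\quad(k\in B).
\end{equation}
Hence $\hat\ell(S)=\sum_\omega w_\omega\#(Z_\omega\cap S)\le\sum_\omega w_\omega\rk_\omega(S)$. By Lemma \ref{matroid}, (\ref{ineq}) holds.

We now modify the two chains, keeping (\ref{ineq}), until their weights are nonincreasing. Suppose that $a_j<a_{j+1}$ or $b_j<b_{j+1}$, and apply Lemma \ref{chains}.3. This replaces $(\ell_k,\ell_{k'})$ by $(\ell_k-t,\ell_{k'}+t)$, where $k<k'$ lie both in $A$ or both in $B$, and $0<t\le\ell_k-\ell_{k'}$. Only the closed sets $S$ with $k'\in S$ and $k\notin S$ need attention.

For such a set, $S'=(S\setminus\{k'\})\cup\{k\}$ is closed. This is clear if $k,k'\in B$. If $k,k'\in A$, it holds because $S$ contains no element of $B$ larger than $k$. Put $i=\#(S\cap A)=\#(S'\cap A)$. Since $\delta_k\le\delta_{k'}$,
$$|\bc|+|\bu|+\ell(S)+t\le|\bc|+|\bu|+\ell(S')\le\Phi(S',i)\le\Phi(S,i).$$
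So (\ref{ineq}) is preserved. Each modification increases one weight sequence lexicographically and keeps its entries within their original range. The process therefore stops, and then (\ref{link}) holds by Lemma \ref{chains}.2.

{\em Sufficiency.} Let $\Pi$ consist of linear polynomials, so that all $w_\omega=1$, and define $\hat\ell$ by (\ref{hat}). By (\ref{ranks}), the inequality $\hat\ell(S)\le\sum_\omega\rk_\omega(S)$ is equivalent to
$$|\bc|+|\bu|+\ell(S)\le\Phi(S,\rho(S))+L\big(\rho(S)-\#(S\cap A)\big).$$
For closed sets this is (\ref{ineq}). For the other sets it holds once $M$ is large, because $\ell$ and $\Phi$ do not depend on $M$. For $S=[z]$ both sides equal $|\bd|+|\bv|$. By Theorem \ref{edmonds}, there are bases $Z_\omega\in\mathcal M_\omega$ such that each $k$ lies in exactly $\hat\ell_k$ of them.

Put $N_\omega(k)=n_\omega+\#(Z_\omega\cap[k])$ and $r_k=r+\#(A\cap[k])$. Then
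\begin{equation}\label{steps}
0\le N_\omega(k)\le r_k,\qquad N_\omega(k-1)\le N_\omega(k)\le N_\omega(k-1)+1 .
\end{equation}
For each $k$, rearrange the $N_\kappa(k)$ in nonincreasing order and, for each $\pi$, the $N_{(\pi,\lambda)}(k)$ in nondecreasing order. Sorting preserves entrywise inequalities, so (\ref{steps}) remains true. It preserves the sums, and it does not change the arrays for $k=0$ and $k=z$. After sorting we still have
\begin{equation}\label{frozen}
N_\kappa(k)=n_\kappa\qquad\text{for }\kappa>\delta_k .
\end{equation}
Indeed, (\ref{frozen}) held before sorting because $E_\kappa\cap[k]=\emptyset$, and the entries with $\kappa\le\delta_k$ were at least $n_{\delta_k+1}$.

The sorted arrays define pairs $(\alpha^{(k)},\bp^{(k)})$ of length $r_k$, and consecutive pairs satisfy (\ref{inter1}). By Lemma \ref{chains}.1 there are partitions $\bc^{(k)}$, $\bu^{(k)}$, going from $\bc$, $\bu$ to $\bd$, $\bv$, such that
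$$\begin{array}{lll}
\bc^{(k-1)}\to\bc^{(k)}\text{ with weight }-\ell_k,&\bu^{(k)}=\bu^{(k-1)},&k\in A,\\
\bu^{(k)}\to\bu^{(k-1)}\text{ with weight }\ell_k,&\bc^{(k)}=\bc^{(k-1)},&k\in B.
\end{array}$$
Then $|\bc^{(k)}|+|\bu^{(k)}|=|\bc|+|\bu|+\ell([k])=\sum_\omega N_\omega(k)-Lr_k$. By (\ref{count}), the quadruple $\mathcal E_k=(\alpha^{(k)},\bp^{(k)},\bc^{(k)},\bu^{(k)})$ satisfies (\ref{ist}). So it is an eigenstructure of size $(m+k)\times n$ and rank $r_k$, and $\mathcal E_z$ is the target.

Start with $Q_0=P$. Once $Q_{k-1}$ is built, Lemma \ref{onerow} gives a row $w$ such that $Q_k=\col{Q_{k-1}}w$ has eigenstructure $\mathcal E_k$. Let $\kappa=\delta_k+1$. Since $\deg P\le\kappa$, (\ref{frozen}) gives $N_{\kappa+1}(Q_k)=0$, that is, $\deg Q_k\le\kappa$. By (\ref{steps}) and (\ref{frozen}), $N_\kappa(Q_k)=N_\kappa(Q_{k-1})$. By Lemma \ref{lowrow}, subtracting from $w$ a constant combination of the rows of $Q_{k-1}$ makes $\deg w\le\delta_k$. This does not change the eigenstructure. After $z$ steps we have a completion with rank profile $A$.
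\end{proof}

\begin{remark}\label{remarks}\
\begin{enumerate}
\item Let $\delta_1=\dots=\delta_z\ge\deg P-1$. Permuting the new rows, we may take $A=[x]$. In this case the splitting assumption is unnecessary. Our conditions give a completion over $\overline\FF$. The conditions of \cite[Theorem 3.8]{ABMR3} do not change under field extension, so the target is reached by some $W$ over $\FF$. By (\ref{I2}), no $N_\kappa$ with $\kappa>\delta_1$ changes as its rows are added, and Lemma \ref{lowrow} reduces their degrees to at most $\delta_1$.

\item In general the splitting assumption cannot be omitted. Let $P=[s^2+1]$, $\delta=(2,5)$, $\beta_1=1$, $\bq=(5)$ and $\bv=(4,1)$. Over $\mathbb C$ the rows $s+\sqrt{-1}$ and $s^5$ form a completion, so the conditions hold. Over $\mathbb R$ the row minimal index of $Q_1$ is $0$ or $2$, and neither is reached from $(4,1)$ by a step.

\item With unequal bounds the choice of $A$ matters. Let $P=[1\ \ 0]$ and $\delta=(1,5)$. The rows $[s\ \ 0]$ and $[0\ \ s^5]$ have rank profile $\{2\}$. For the same target and $A=S=\{1\}$, (\ref{ineq}) reads $0\le-4$.
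\end{enumerate}
\end{remark}

\subsection{Explicit conditions}\label{subexplicit}

Since $|\ba|=|\bc|-|\bd|$, inequality (\ref{ineq}) can be written as
\begin{equation}\label{ineq2}
|\bd|+|\bu|+{\sum}'a_j+{\sum}''b_j\le\Phi(S,\#(S\cap A)).
\end{equation}
Here $\sum'$ runs over the $a_j$ whose positions are outside $S$, and $\sum''$ over the $b_j$ whose positions are in $S$.

Given $\bb$, define $\ba^*(\bb)$ recursively. Once $a_1^*,\dots,a^*_{j-1}$ are known, let $a_j^*$ be the largest integer that satisfies $(C_j)$, for some $k$, and all the inequalities (\ref{ineq2}) that contain $a_j$ and no $a_l$ with $l>j$. If there is no such integer, $\ba^*(\bb)$ is undefined. Define $\bb^*(\ba)$ in the same way, using $(C_j)$ for $\bv$ and $\bu$.

\begin{lemma}\label{greedy}
Assume (\ref{I1}) and (\ref{I2}). If $(\ba,\bb)$ satisfies (\ref{link}) and (\ref{ineq}), then $(\ba^*(\bb),\bb)$ and $(\ba,\bb^*(\ba))$ are defined and also satisfy them.
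\end{lemma}

\begin{proof}
Call a closed set {\em tight} if it gives equality in (\ref{ineq}). The sets $\emptyset$ and $[z]$ are tight. By Lemma \ref{matroid}, the right side of (\ref{ineq}) minus the left side is $\sum_\omega w_\omega\rk_\omega(S)-\hat\ell(S)$, which is submodular. Hence, as long as (\ref{ineq}) holds, unions and intersections of tight sets are tight.

Suppose that $a_i=a_i^*$ for $i<j$. Then $a_j^*$ is defined and $a_j\le a_j^*$. If $a_j<a_j^*$, let $T$ be the largest tight set that omits the position of $a_j$. It also omits the position of some $a_l$ with $l>j$, since otherwise its inequality would give $a_j^*\le a_j$. Add $1$ to $a_j$ and subtract $1$ from $a_l$. An inequality that contains $a_j$ but not $a_l$ comes from a set not contained in $T$, so it was strict. Thus (\ref{ineq}) is preserved.

Repeat this until $a_j=a_j^*$. Then $(C_j)$ holds by definition. For $l>j$, the entry $a_l$ has not increased and $a_1+\dots+a_l$ has not decreased, so $(C_l)$ still holds. Induction on $j$ proves the claim for $\ba^*(\bb)$.

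For $\bb^*(\ba)$, let $T$ be the smallest tight set that contains the position of $b_j$. If $b_j<b_j^*$, it contains the position of some $b_l$ with $l>j$, and we move one unit from $b_l$ to $b_j$. The rest of the argument is the same.
\end{proof}

\begin{theorem}\label{explicit}
Theorem \ref{main} remains true if $(\ba,\bb)$ is required to be the following pair, which in particular must be defined:
\begin{enumerate}
\item $(\ba^*(\bv),\bv)$, if $r=m$;
\item $(\bc,\bb^*(\bc))$, if $r+x=n$;
\item $(\ba^*,\bb^*)$, if $A=[x]$; here neither recursion depends on the other sequence.
\end{enumerate}
In these cases the conditions can be tested in polynomial time.
\end{theorem}

\begin{proof}
If $r=m$, then $\bu$ is empty and (\ref{link}) forces $\bb=\bv$. If $r+x=n$, it forces $\ba=\bc$. If $A=[x]$, every closed set contains $A$ or is contained in $A$, so no inequality (\ref{ineq2}) contains entries of both sequences. Now apply Lemma \ref{greedy}.

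In each step of the recursion, $(C_j)$ describes a union of at most $N-x+1$ intervals, and (\ref{ineq2}) gives one upper bound. Finding that bound, and testing (\ref{ineq}), are minimizations of a submodular function over a lattice of sets. These take polynomial time \cite[Chapters 45 and 49]{Sc03}.
\end{proof}

The choice $A=[x]$ is no restriction when $x=0$, when $x=z$, or when the bounds are equal. In these cases item 3 answers Problem \ref{problem} with no free parameter. For nonsingular completions no recursion is needed, since $A=[z]$, $\ba=\bc$ and every set is closed.

\begin{corollary}
Under the assumptions of Theorem \ref{main}, let $r=m$ and $x=z=n-m$. A completion exists if and only if (\ref{I1}) and (\ref{I2}) hold and
$$\sum_{k\in[z]\setminus S}c_k\le\Phi(S,\#S)\qquad\text{for all }S\subseteq[z].$$
\end{corollary}

For $m=0$ and $\bq=(\delta_n,\dots,\delta_1)$ these reduce to Rosenbrock's inequalities $\sum_{i\le k}\deg\beta_i\le\sum_{i\le k}\delta_i$.

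\section{Limits of the characterization}\label{seclimits}

\subsection{Free rank profile}

When $r=m$, the only parameter left in Theorem \ref{explicit} is $A$. The next theorem shows that it cannot be eliminated in polynomial time unless $\mathrm P=\mathrm{NP}$. The input consists of the two eigenstructures and the bounds, with integers written in unary.

\begin{theorem}\label{np}
Let $\FF$ be any field. Deciding whether a completion exists is NP-complete for the instances in which $r=m$, $\delta_1\ge\deg P$, and all the invariant factors are powers of $s$.
\end{theorem}

\begin{proof}
By Theorem \ref{explicit}, the rank profile is a certificate, so the problem is in NP. We reduce from 3-SAT \cite{GaJo79}. Take a formula with variables $1,\dots,V$ and clauses $1,\dots,G$, each with three literals. Write $+$ for true and $-$ for false.

{\em Construction.} For each occurrence of a variable $i$ in a clause $\gamma$, and each sign $\epsilon$, create two {\em items} of type $(i,\epsilon)$. Their {\em values} are $3\gamma,3\gamma$ if the truth value $\epsilon$ satisfies the literal, and $3\gamma-1,3\gamma+1$ otherwise. There are $J=12G$ items. Put
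$$r=m=J+1,\qquad x=2J+3V,\qquad z=x+r,\qquad n=r+x+V,$$
$$K=2r(3G+3)+2,\qquad L_i=6iK,\qquad \Lambda=L_V+2K .$$
The {\em level} of an item of type $(i,\epsilon)$ is $L_i+\epsilon K$. Number the items so that their levels satisfy $\lambda_1\le\dots\le\lambda_J$, and let $\tau_1,\dots,\tau_J$ be their values. Put
$$T_j=2\sum_{l<j}(\Lambda-\lambda_l)+\Lambda-\lambda_j,\qquad \Delta_j=T_j+K/2,\qquad \sigma=2\sum_{l\le J}(\Lambda-\lambda_l),$$
$$\Gamma=3z(\sigma+\Lambda),\qquad U=(r+V)\Gamma,\qquad H_i=(i-1)\Gamma+L_i .$$
Divide $[z]$ into consecutive groups: three positions for each item $1,\dots,J$, one separating position, and three positions for each variable $V,\dots,1$, in this order. The groups supply the bounds and the entries of $\bc$ and $\bv$ as follows ($D$ and $\tau_r$ are defined below).
$$\begin{array}{l|l|l|l}
&\delta_k-D&\bc&\bv\\ \hline
\text{item }j&j\Gamma+(0,0,\Delta_j)&U-j\Gamma+\Lambda\ \text{(twice)}&j\Gamma+\tau_j\\
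\text{separator}&r\Gamma&&r\Gamma+\tau_r\\
\text{variable }i&U-(i-1)\Gamma+(0,3K,3K)&H_i+(2,-2,-2,-2)K&
\end{array}$$
The entries of $\bd$ are the numbers $H_i+2K$, and $\bu$ is empty.

Let $\bmu$ be a list of $r$ numbers. For each clause $\gamma$ it contains the six numbers $3\gamma+(-1,-1,0,0,1,1)$. Its other $6G+1$ entries lie in $\{3G+1,3G+2,3G+3\}$ and are chosen so that $D=(|\bc|+|\bmu|)/r$ is an integer. Both $|\bmu|$ and $\sum_{j\le J}\tau_j$ are less than $K/2$. Put $\tau_r=\sigma+|\bmu|-\sum_{j\le J}\tau_j$. Let $\bnu$ be the list $\nu_1\le\dots\le\nu_x$ formed by two copies of each $\lambda_j$ and by the numbers $L_i+(-2,0,2)K$, $1\le i\le V$.

Finally, let $\alpha_l=\beta_l=1$ for $l\le r$, and $\beta_{r+l}=s^{D+U+\nu_l}$ for $l\le x$. The entries of $\bp$ are the numbers $D-\mu_l$, and those of $\bq$ are the $\delta_k$. All these numbers are polynomially bounded. Conditions (\ref{I1}) and (\ref{I2}) hold, $\delta_1\ge p_1$, and $|\bp|=|\bc|$.

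{\em The inequalities.} Necessarily $\bb=\bv$. Put
$$f_k=\delta_k-D-U-\ell_k\quad(k\in A),\qquad g_k=\ell_k-\delta_k+D\quad(k\in B).$$
Write $\bnu^{\min}(i)$ for the sum of the $i$ smallest entries of $\bnu$, and define $\bmu^{\min}$ and $\bmu^{\max}$ similarly. If $i=\#(S\cap A)$ and $j=\#(S\cap B)$, then
$$\Phi(S,i)=\delta(S)+|\bp|-jD+\bmu^{\max}(j)-i(D+U)-\bnu^{\min}(i).$$
So (\ref{ineq}) becomes
\begin{equation}\label{star}
Y(S):=g(S\cap B)-\bmu^{\max}(j)\ \le\ f(S\cap A)-\bnu^{\min}(i)=:X(S).
\end{equation}

Call $(A,\ba)$ {\em standard} if $a_l=c_l$ for $l\le2J$ and $B$ consists of the separating position and of the second or third position of each item. The item is then called {\em early} or {\em late}, respectively. A late item $j$ has $f$-values $\Lambda,\Lambda$ and $g$-value $\tau_j$. An early one has $f$-values $\Lambda,\Lambda+\Delta_j$ and $g$-value $\tau_j+\Delta_j$.

We single out two choices for the three entries of $\ba$ at the positions of variable $i$:
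$$\begin{array}{lll}
(+)&H_i+(2,-4,-4)K,&\text{with $f$-values }L_i+(2,-1,-1)K,\\
(-)&H_i+(-2,-2,-2)K,&\text{with $f$-values }L_i+(-2,1,1)K.
\end{array}$$
With any such choices $\ba$ is nonincreasing, and it is the weight sequence of a chain from $\bc$ to $\bd$. For $(-)$, delete the three entries $H_i-2K$. For $(+)$, delete $H_i+2K$ and then two of the other three entries, each time raising the first of them by $2K$. By Lemma \ref{chains}.2, $\ba$ links $\bc$ to $\bd$. If all the items are late, then $X([z])=Y([z])=\sigma$. This equality is equivalent to (\ref{ist}) for the target, so the instance is well defined.

{\em A satisfying assignment gives a completion.} For each variable use the choice given by its truth value. Make an item late if its type agrees with the assignment, and early otherwise. Let $S$ be closed.

We bound $\bnu^{\min}$ from above by matching $S\cap A$ with distinct entries of $\bnu$. Match the positions of item $l$ with copies of $\lambda_l$, and those of variable $i$ with the smallest of the numbers $L_i+(-2,0,2)K$. Each variable then contributes a nonnegative amount to $X(S)$. Hence $X(S)\ge X_0$, where $X_0$ is the sum of the differences $f_k-\lambda_l$ over the item positions in $S\cap A$. Each of these differences is at least $K$. There are four cases.
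\begin{itemize}
\item $S\cap B=\emptyset$. Then $Y(S)=0\le X_0$.

\item The last element of $S\cap B$ belongs to item $j$, and $S$ contains the whole item. Let $\Delta$ be the sum of the $\Delta_l$ over the early items $l\le j$. Then $Y(S)\le\Delta+K/2\le X_0$.

\item The last element of $S\cap B$ belongs to item $j$, of type $(i,\epsilon)$, and $S$ does not contain the whole item. Then $j$ is early, $S$ omits its third position, and variable $i$ has the choice opposite to $\epsilon$. One copy of $\lambda_j$ is unmatched. Let $S$ contain $t$ positions of variable $i$. Rematch them, together with the first position of item $j$, with the $t+1$ smallest of $L_i-2K,L_i,L_i+2K,\lambda_j,\lambda_j$. For $t=0,1,2,3$, the resulting bound exceeds $X_0$ by at least $K,K,K,3K$ if $\epsilon=-$, and by at least $3K,K,K,K$ if $\epsilon=+$. With $\Delta$ as before,
$$X(S)\ge T_j+(\Delta-\Delta_j)+K=\Delta+K/2\ge Y(S).$$

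\item $S$ contains the separating position. Then $X(S)\ge X_0=X([z])=Y([z])$, and
$$Y([z])-Y(S)=g(B\setminus S)-\bmu^{\min}(\#(B\setminus S)).$$
This is nonnegative. Indeed, a clause has at most two false literals, so any $t$ of its six late items have total value at least that of the $t$ smallest of its six entries of $\bmu$. The $6G$ early items can be matched with the remaining entries of $\bmu$, which are smaller than their $g$-values.
\end{itemize}
So (\ref{star}) holds, and Theorem \ref{main} gives a completion.

{\em A completion gives a satisfying assignment.} Let $A$ be its rank profile, and take $\ba$ from Theorem \ref{main}. For $l\le2J$ we have $c_l>d_1$, so $k=0$ in $(C_l)$ and $a_l=c_l$. The later entries of $\ba$ are at most $c_{2J+1}=U-(r+1)\Gamma+\Lambda$.

We first determine $A$. Put $\ell'_k=\ell_k+U$ on $A$ and $\ell'_k=\ell_k$ on $B$. Three of these numbers are within $\sigma+\Lambda$ of $j\Gamma$ for each $j\le J$, one is within $\sigma+\Lambda$ of $r\Gamma$, and the others are at least $(r+1)\Gamma-\Lambda$. Let $t$ be the last position of an item, or the separating position. For $S=[t]$, (\ref{star}) gives $\sum_{k\le t}(\ell'_k-\delta_k+D)\le|\bmu|$. If $[t]$ did not carry the $t$ smallest numbers $\ell'_k$, this sum would be at least $\Gamma-2z(\sigma+\Lambda)>|\bmu|$. Hence $B$ consists of the separating position and one position of each item. If that position is the first of the item, interchange the first two rows of the item, which have equal bounds. Applying Theorem \ref{main} again, we may assume that $(A,\ba)$ is standard.

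Fix a variable $i$, and let $f',f'',f'''$ be its $f$-values. Let $Z$ be the sum of the $f$-values of the variables $i'<i$, minus $\sum_{i'<i}3L_{i'}$. We claim that
\begin{equation}\label{gap}
Z\le0,\qquad\text{and}\qquad f'>L_i-2K\ \Longrightarrow\ Z+f''+f'''\le2L_i-2K .
\end{equation}
Put $e=V-i$ and $j_0=2J+3e$. Variable $i$ carries $a_{j_0+1},a_{j_0+2},a_{j_0+3}$, and its entries of $\bc$ are $c_{j_0+e+1},\dots,c_{j_0+e+4}$. Since $d_l=c_{2J+4l-3}$, for $j>j_0$ the lower bound in $(C_j)$ is a nonincreasing function of $k\le e+1$.

In $(C_{j_0+3})$ we have $k\le e+1$, because $d_{e+2}<c_{j_0+e+4}$ if $d_{e+2}$ exists. So $\sum_{l\le j_0+3}a_l$ is at least the bound for $k=e+1$, which is its common value under the choices $(\pm)$. As $|\ba|$ is fixed, $Z\le0$. If $f'>L_i-2K$, then $a_{j_0+1}>H_i-2K$, and so $k\le e$ in $(C_{j_0+1})$. Then $\sum_{l\le j_0+1}a_l$ is at least the bound for $k=e$, which is its value under the choice $(+)$. This proves (\ref{gap}).

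Suppose that an item $j$ of type $(i,\epsilon)$ is early. Let $S$ consist of $[3j-1]$, the positions of the variables $i'<i$, and either the first position of variable $i$ (if $\epsilon=-$) or its last two positions (if $\epsilon=+$). The $\#(S\cap A)$ smallest entries of $\bnu$ are the first $2j-1$ copies of levels, the entries of the variables $i'<i$, the number $L_i-2K$, and also $L_i$ if $\epsilon=+$. Since $\Delta_j-T_j>|\bmu|$, (\ref{star}) gives
$$Z+f'>L_i-2K\quad\text{if }\epsilon=-,\qquad Z+f''+f'''>2L_i-2K\quad\text{if }\epsilon=+ .$$
By (\ref{gap}) these two inequalities cannot both hold. So, for some $\epsilon$, all the items of type $(i,\epsilon)$ are late. Give variable $i$ this truth value, and call those items {\em chosen}.

Suppose that clause $\gamma$ is not satisfied. Then three of its chosen items have value $3\gamma-1$. Form $S$ by removing from $[z]$ the positions in $B$ of these three items and of the $6(\gamma-1)$ chosen items of the earlier clauses. This set is closed, and (\ref{star}) gives $g(B\setminus S)\ge\bmu^{\min}(6\gamma-3)$. But the left side is one less than the right side. Hence all the clauses are satisfied.
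\end{proof}

\subsection{Bounds smaller than $\deg P-1$}

Completions by constant rows include pole placement by static output feedback, which is NP-hard \cite{Fu04}. Quadratic equations are encoded in a related stabilization problem in \cite{Liu26}, and in subrepresentations of quivers in \cite{Re13}. In our setting one row is enough, and the phenomenon appears as soon as the bound leaves the range of Theorem \ref{main}.

\begin{theorem}\label{universal}
Let $\FF$ be any field and let $0\le e\le d-2$. For every system of equations of degree at most $2$ over $\FF$, one can construct a polynomial matrix $P$ of degree $d$ and a target eigenstructure with the following property: the target is reached by adding to $P$ one row of degree at most $e$ if and only if the system has a solution over $\FF$. The eigenstructure of $P$ and the target depend only on $d$, $e$ and the numbers of equations and unknowns.
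\end{theorem}

\begin{proof}
Add two unknowns that occur in no equation, and call the unknowns $\xi_1,\dots,\xi_t$, with the added ones last. Write the equations as $\xi^TB_l\xi=0$, where $\xi=(\xi_0,\dots,\xi_t)^T$, $\xi_0=1$, and the last two columns of each $B_l$ are zero. For arbitrary $\xi\in\FF^{t+1}$, let $X(\xi)\in\FF^{N\times(t+1)}$ be the matrix of the linear forms
$$\eta\mapsto\xi_0\eta_i-\xi_i\eta_0\quad(1\le i\le t),\qquad \eta\mapsto\xi^TB_l\eta .$$
The map $\xi\mapsto X(\xi)$ is linear and injective. If $\xi_0=0$, then $X(\xi)$ has two zero columns. If $\xi_0\ne0$, its kernel is contained in $\FF\xi$. So $X(\xi)$ has nullity $1$ if and only if $\xi_0\neq0$ and $\xi/\xi_0$ solves the system.

Put $k=t+2$. Let $C_k$ be the $(k+1)\times k$ pencil defined by
$$(y_0,\dots,y_k)C_k=(y_1-sy_0,\dots,y_k-sy_{k-1}),$$
and let $C$ be the direct sum of $N$ copies of $C_k$. Let $w(\xi)\in\FF^{1\times Nk}$ be the concatenation of the rows of $[X(\xi)\ \ 0]$, and let $C_\xi=\col C{w(\xi)}$. The matrix $C$ has a polynomial left inverse and $s^{-1}C$ has a proper left inverse. The same is true of $C_\xi$. By (\ref{ist}), the $N+1$ row minimal indices $v_i$ of $C_\xi$ add up to $Nk$.

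Consider a polynomial left null vector $(y,-g)$ of $C_\xi$, with $g$ a scalar polynomial. In a block whose part of $w(\xi)$ is $(w_1,\dots,w_k)$ we have $y_j=sy_{j-1}+gw_j$, so
$$y_k=s^ky_0+g\,(w_1s^{k-1}+\dots+w_k).$$
Let $h<k$. If $g$ and $y_k$ have degree at most $h$, so do all the $y_j$, by descending induction. Hence the null vectors of degree at most $h$ correspond bijectively to the polynomials $g$ of degree at most $h$ such that, in every block, the remainder of $g\,(w_1s^{k-1}+\dots+w_k)$ modulo $s^k$ has degree at most $h$. For $h=k-1$ there is no restriction. For $h=k-2$ and $g=\sum_i\eta_is^i$, the restriction is $X(\xi)\eta=0$.

The space of these null vectors has dimension $\sum_i\max\{h+1-v_i,0\}$. Using $h=k-2$, $h=k-1$ and $|\bv|=Nk$, we find that $X(\xi)$ has nullity $1$ if and only if
\begin{equation}\label{vtarget}
\bv=(\underbrace{k,\dots,k}_{N+2-k},\underbrace{k-1,\dots,k-1}_{k-2},k-2).
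\end{equation}

Let $j=Nk-t-1$. Choose an invertible constant matrix $T$ such that the rows $w(\xi)T$ are exactly the constant rows whose first $j$ entries vanish. Put
$$\Delta=\diag(s^{d-e-1}I_j,I_{t+1}),\qquad P=s^eCT\Delta .$$
Both $P$ and $s^eC_\xi T\Delta$ have full column rank, the invariant factors of $s^e\Delta$, and the exponents at infinity of $s^{e+1}\Delta$. Their row minimal indices are those of $C$ and of $C_\xi$, respectively. Take as target these invariant factors and exponents, together with (\ref{vtarget}).

If $\xi$ solves the system, the row $s^ew(\xi)T\Delta=s^ew(\xi)T$ has degree $e$ and reaches the target. Conversely, suppose that a row of degree at most $e$ reaches it. The first invariant factor is $s^e$, so the row is $s^ew'$ with $w'$ constant. Since $d-e-1\ge1$, the matrix $\col{CT\Delta}{w'}$ must have rank $t+1$ at $s=0$. At $s=0$ the first $j$ columns of $CT\Delta$ vanish and the last $t+1$ are independent. So the first $j$ entries of $w'$ vanish, and $w'=w(\xi)T$ for some $\xi$. By (\ref{vtarget}), $X(\xi)$ has nullity $1$, and the system has a solution.
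\end{proof}

\begin{remark}
Applied to a solvable and an unsolvable system of the same size, the theorem gives two matrices with the same eigenstructure of which only one can be completed. Hence no criterion in terms of eigenstructures exists for a bound $0\le e\le\deg P-2$. Moreover, every polynomial system can be made quadratic by adding unknowns. Completing a quadratic matrix by one constant row is therefore at least as hard over $\mathbb Q$ as Hilbert's tenth problem for $\mathbb Q$, and by \cite{De78} it is undecidable over the field of rational functions in one variable over $\mathbb Q$.
\end{remark}

\section{Conclusions and future work}\label{secconcl}

Over algebraically closed fields, Theorem \ref{main} characterizes the row (column) completions with prescribed eigenstructure for all degree bounds that are at least $\deg P-1$. This threshold cannot be lowered (Theorem \ref{universal}). Unless $\mathrm P=\mathrm{NP}$, the parameters in the characterization cannot all be replaced by conditions testable in polynomial time (Theorem \ref{np}).

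Two questions are not settled here. The first is whether $\ba$ and $\bb$ can be computed in polynomial time for an arbitrary prescribed rank profile when $r<m$ and $r+x<n$. The second is to find the additional conditions needed when the bounds are unequal and the invariant factors do not split, in particular over the real field.

\end{document}
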